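\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\n}{\mathbf n}

\begin{document}
\pagestyle{plain}

\title{On the Sylow subgroups of abelian groups containing Hadamard difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a group of order $4$ and $P$ an abelian $3$-group of rank at
most $4$. We prove that $K\times P$ contains a Hadamard difference set
if and only if $P\cong A\times A$ for some group $A$. This follows from
a necessary condition, valid in every rank, which involves all the
invariants of an odd Sylow subgroup and not just its exponent. The same
method restricts the Sylow subgroups for Hadamard and McFarland
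difference sets in cases where the usual self-conjugacy hypothesis
fails.
\end{abstract}

\maketitle

\section{Introduction}

A $(v,k,\lambda)$-difference set in a group $G$ of order $v$ is a
subset $D$ of size $k$ whose quotients $d_1d_2^{-1}$, $d_1,d_2\in D$,
represent each non-identity element exactly $\lambda$ times; see
\cite{BJL} for the general theory. The basic problem for a series of
parameters is to find the abelian groups in which it occurs. Arasu,
Chen and Pott \cite{ACP} solved this problem for the McFarland
parameters $(q^2(q+2),q(q+1),q)$ with $q\geqslant8$ a power of $2$, and
their answer is not an exponent bound. We consider the problem for
Hadamard difference sets, which have parameters
$$v=4N^2,\qquad k=2N^2-N,\qquad \lambda=N^2-N .$$

In abelian $2$-groups the exponent decides existence, by the work of
Turyn \cite{Tu} and Kraemer \cite{Kr}. Much less is known when $N$ is
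odd, even for groups $K\times P$ with $|K|=4$ and $P$ a $3$-group.
Arasu, Davis, Jedwab and Sehgal \cite{ADJS} showed that such a group
contains a Hadamard difference set whenever $P\cong A\times A$. In the
other direction, Turyn \cite{Tu} proved that $\exp P\leqslant N$, and
Arasu, Davis and Jedwab \cite{ADJ} proved that $\exp P=N$ forces
$P\cong(\Z/N\Z)^2$. These results settle ranks $1$ and $2$, and they
exclude no group with $\exp P<N$. We know of no earlier result that
does. The recent constructions of Schmidt \cite{Sch} have $N$ even, and
the recent manuscript \cite{OAI} on the circulant Hadamard conjecture
concerns cyclic groups. We prove the following classification, in which
the exponent is arbitrary.

\begin{thm}\label{main}
Let $K$ be a group of order $4$ and $P$ a non-trivial abelian $3$-group
of rank at most $4$. Then $K\times P$ contains a Hadamard difference
set if and only if $P\cong A\times A$ for some group $A$.
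\end{thm}

There are asymptotically $h^3/18$ abelian groups of order $3^{2h}$ and
rank at most $4$. The exponent conditions remove about half of them,
while exactly $\lfloor h/2\rfloor+1$ have the form $A\times A$. The
smallest group newly excluded is $(\Z/9\Z)^3$. Theorem~\ref{main} comes
from a structure theorem with no restriction on the rank.

\begin{thm}\label{split}
Let $p$ be an odd prime, $P$ a non-trivial abelian $p$-group and $K$ a
group of order $4$, with $K$ non-cyclic if $p\equiv1\pmod4$. If
$K\times P$ contains a Hadamard difference set, then either
$P\cong(\Z/p^a\Z)^2$ for some $a$, or
$$P=U_1\times U_2\times V_1\times V_2\quad\mbox{with}\quad
|U_1|=|U_2|>1,\quad |V_1|=|V_2|>1 .$$
\end{thm}

\begin{cor}\label{cor}
Let $p$, $P$ and $K$ be as in Theorem~\ref{split}.
\begin{itemize}
\item[(a)] If $P$ has rank at most $3$, then $K\times P$ contains a
Hadamard difference set if and only if $P\cong(\Z/3^a\Z)^2$ for some $a$.
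\item[(b)] If $P\cong(\Z/3^a\Z)^r$, then $K\times P$ contains a Hadamard
difference set if and only if $r$ is even.
\end{itemize}
\end{cor}

The next two theorems apply to difference sets whose character sums
need not be divisible by $\sqrt{k-\lambda}$.

\begin{thm}\label{odd}
Suppose that an abelian group $G$ with Sylow $2$-subgroup $(\Z/2\Z)^2$
contains a Hadamard difference set, and let $|G|=4N^2$. Let
$p\equiv3\pmod4$ be a prime divisor of $N$ such that no other prime
divisor $\ell\equiv3\pmod4$ of $N$ is a square modulo $p$. Then the
Sylow $p$-subgroup of $G$ is a direct product of two subgroups of equal
order.
\end{thm}

For $p=3$ the hypothesis says only that no prime divisor of $N$ is
congruent to $7$ modulo $12$.

\begin{thm}\label{mcf}
Let $q$ be a power of an odd prime $p$, and suppose that an abelian
group $G$ contains a $(q^2(q+2),q(q+1),q)$-difference set. If $p$ has
even order modulo some prime divisor of $q+2$, then the Sylow
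$p$-subgroup of $G$ is a direct product of two subgroups of order $q$.
The condition on $p$ always holds if $q\equiv\pm3\pmod8$.
\end{thm}

Ma and Schmidt \cite{MS} proved that this Sylow subgroup is elementary
abelian under the stronger assumption that $p$ is self-conjugate modulo
$\exp G$, and Arasu and Ma \cite{AM} proved it for $q=9$.

Section~2 fixes notation and turns a Hadamard difference set into four
building blocks whose Gram matrix has rank at least $3$ modulo $p$. In
Section~3 we reduce divisible character sums modulo a prime and show
that many moments of the resulting function vanish. In Section~4 this
gives an upper bound for the rank of the Gram matrix in terms of the
invariants of $P$. Section~5 contains the proofs of
Theorems~\ref{main} and~\ref{split} and of Corollary~\ref{cor}.
Theorems~\ref{odd} and~\ref{mcf} are proved in Section~6.

\section{Preliminaries}

Throughout the paper $p$ is an odd prime and
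$$P=\langle g_1\rangle\times\cdots\times\langle g_r\rangle,$$
where $g_t$ has order $p^{a_t}>1$ and $r\geqslant1$. We assume that
$a_1+\cdots+a_r=2h$ is even and put $u=p^h$, so that $|P|=u^2$.
Divisibility of complex numbers always refers to the ring of algebraic
integers.

\subsection{Characters and group algebras}
We identify a subset of an abelian group with the sum of its elements in
the group algebra, and we extend characters linearly. For
$X=\sum X_gg$ and $Y=\sum Y_gg$ in $\Z[P]$ we write
$$|X|=\sum_gX_g,\qquad X^{(-1)}=\sum_gX_gg^{-1},\qquad
\langle X,Y\rangle=\sum_gX_gY_g .$$
Thus $\langle X,Y\rangle=|X\cap Y|$ for subsets. By the orthogonality
relations,
\begin{equation}\label{pars}
\langle X,Y\rangle=\frac1{u^2}\sum_{\chi\in\widehat P}
\chi(X)\overline{\chi(Y)} .
\end{equation}
If $D$ is a $(v,k,\lambda)$-difference set in an abelian group, then
$|\theta(D)|^2=k-\lambda$ for all non-principal characters $\theta$.

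Fix a primitive $p$-th root of unity $\omega$ and put $\pi=1-\omega$.
Then $\Z[\omega]/(\pi)=\F_p$, and every automorphism of $\Q(\omega)$ acts
trivially on this quotient. For $x=(x_1,\dots,x_r)\in\F_p^r$ let
$\chi_x$ be the character with $\chi_x(g_t)=\omega^{x_t}$ for all $t$.
These are the characters of order dividing $p$. The following lemma
allows us to discard all the others.

\begin{lem}\label{trace}
Let $Z=\sum Z_gg\in\Q[P]$. Suppose that $p\,\chi(Z)/\pi$ is an algebraic
integer for every character $\chi$ of order greater than $p$. Then
$$u^2Z_1-\sum_{x\in\F_p^r}\chi_x(Z)\in\pi\Z[\omega].$$
\end{lem}

\begin{proof}
We have $u^2Z_1=\sum_{\chi}\chi(Z)$. Let $\chi$ have order $p^s$ with
$s\geqslant2$, and let $\zeta$ be a primitive $p^s$-th root of unity.
The sum of $\chi'(Z)$ over the conjugates $\chi'$ of $\chi$ over
$\Q(\omega)$ is the trace of $\chi(Z)$ from $\Q(\zeta)$ to $\Q(\omega)$.
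The trace of $\zeta^i$ is $p^{s-1}\zeta^i$ if $\zeta^i\in\Q(\omega)$ and
is $0$ otherwise. Hence the trace maps $\Z[\zeta]$ into $p\Z[\omega]$.
Since $\chi(Z)\in(\pi/p)\Z[\zeta]$, each class of conjugate characters
of order greater than $p$ contributes an element of $\pi\Z[\omega]$.
\end{proof}

\subsection{Self-conjugacy}
The prime $p$ is \emph{self-conjugate} modulo $e$ if some power of $p$
is congruent to $-1$ modulo the $p$-free part of $e$. We use Turyn's
lemma \cite{Tu} in the following form: if $p$ is self-conjugate modulo
$e$, and $\gamma$ is an integer of the $e$-th cyclotomic field such that
$u^2$ divides $\gamma\overline\gamma$, then $u$ divides $\gamma$. This
leads to the main object of the paper,
$$\J=\{X\in\Z[P]\;:\;u\mbox{ divides }\chi(X)\mbox{ for all }
\chi\in\widehat P\}.$$

\subsection{Building sets}
The next lemma is the standard passage from a difference set to
building blocks in the sense of Davis and Jedwab \cite{DJ}; compare
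\cite[Lemma~2.3]{ACP}. We record in addition the inner products of the
blocks.

\begin{lem}\label{bset}
Let $L$ be an abelian group of order prime to $p$, with $p$
self-conjugate modulo $\exp L$. Let $D=\sum_{l\in L}lE_l$ with
$E_l\in\Z[P]$. Suppose that $u$ divides $|D|$ and that $|\theta(D)|=u$
for all non-principal characters $\theta$ of $L\times P$. Then every
$E_l$ lies in $\J$, and
$$\langle E_l,E_{l'}\rangle=|E_l|\,|E_{l'}|/u^2\qquad(l\ne l').$$
\end{lem}

\begin{proof}
By Turyn's lemma, $u$ divides $\theta(D)$ for every $\theta$. For
$\chi\in\widehat P$ we have
$$|L|\,\chi(E_l)=\sum_{\eta\in\widehat L}\overline{\eta(l)}\,(\eta\chi)(D),$$
and $|L|$ is prime to $u$. So $E_l\in\J$.

Let $\chi$ be non-principal. The orthogonality relations of $L$ show
that the cyclotomic integers $\gamma_l=\chi(E_l)/u$ satisfy
$\sum_l\gamma_l\overline{\gamma_l}=1$. If $\gamma_l\ne0$, then the
conjugates of $\gamma_l\overline{\gamma_l}$ are positive with product at
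least $1$, so their average is at least $1$. Hence only one $\gamma_l$
is non-zero. Therefore only the principal character contributes to
(\ref{pars}) when $X=E_l$, $Y=E_{l'}$ and $l\ne l'$.
\end{proof}

For Hadamard difference sets the resulting Gram matrix can be written
down modulo $p$.

\begin{lem}\label{gram}
Let $K$ be a group of order $4$, non-cyclic if $p\equiv1\pmod4$. If
$K\times P$ contains a Hadamard difference set, then there are
$E_1,E_2,E_3\in\J$ such that the matrix $(\langle E_i,E_j\rangle)$ is
non-singular modulo $p$.
\end{lem}

\begin{proof}
Here $N=u$, and $p$ is self-conjugate modulo $\exp K$. Write the
difference set as $\sum_{l\in K}lE_l$ with $E_l\subseteq P$. By
Lemma~\ref{bset}, $E_l\in\J$, so $e_l=|E_l|/u$ is an integer. The
characters of $K$ give
$$\sum_le_l=2u-1,\qquad 4\sum_le_l^2=(2u-1)^2+3 .$$
Hence $\sum_l(2e_l-u)^2=4$. The four terms are odd squares, so
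$e_l=(u\pm1)/2$, which is prime to $p$. Now
$\langle E_l,E_{l'}\rangle=e_le_{l'}$ for $l\ne l'$, while
$\langle E_l,E_l\rangle=|E_l|\equiv0\pmod p$. Label any three of the
blocks $E_1,E_2,E_3$. Their Gram determinant is congruent to
$2(e_1e_2e_3)^2$ modulo $p$.
\end{proof}

\section{Elements with divisible character sums}

To each $X\in\J$ we attach the function
$$\phi_X:\F_p^r\to\F_p,\qquad \phi_X(x)=\chi_x(X)/u\bmod\pi .$$
In this section we show that $\phi_X$ behaves like a polynomial of small
degree, when the variable $x_t$ is given weight $a_t$. For elementary
abelian $P$ this is essentially the idea behind the degree bounds for
bent functions of Rothaus \cite{Ro} and Hou \cite{Hou}. For cyclic $P$
it is a consequence of Ma's lemma \cite{Ma}. The new point is the
treatment of unequal invariants. We first note that $\phi_X$ determines
inner products modulo $p$.

\begin{lem}\label{phi}
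Let $X,Y\in\J$. Then $\phi_X(cx)=\phi_X(x)$ for all $c\in\F_p^*$, and
$$\langle X,Y\rangle\equiv\sum_{x\in\F_p^r}\phi_X(x)\phi_Y(x)\pmod p .$$
\end{lem}

\begin{proof}
The numbers $\chi_{cx}(X)/u$ and $\chi_x(X)/u$ are conjugate, so they
agree modulo $\pi$. For the second assertion apply Lemma~\ref{trace} to
$Z=XY^{(-1)}/u^2$. Its character sums are algebraic integers,
$u^2Z_1=\langle X,Y\rangle$, and $\chi_x(Z)$ reduces to
$\phi_X(x)\phi_Y(x)$ modulo $\pi$.
\end{proof}

We shall test $X$ against elements whose character sums imitate a
monomial of degree $p-1$. The next lemma supplies two kinds. The first
costs a power of $p$ given by the largest invariant involved. The second
can be made to cost only the smallest, but it satisfies a weaker
divisibility condition.

\begin{lem}\label{test}
Let $t_1,\dots,t_{p-1}\in\{1,\dots,r\}$, not necessarily distinct. In
each of the following cases there is $Y\in\Z[P]$ such that, for all
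$x\in\F_p^r$, the number $p^{-b}\chi_x(Y)$ lies in $\Z[\omega]$ and
$$p^{-b}\chi_x(Y)\equiv x_{t_1}x_{t_2}\cdots x_{t_{p-1}}\pmod\pi .$$
\begin{itemize}
\item[(I)] Let $b=\max_ia_{t_i}$. Then $Y$ can be chosen so that $p^b$
divides $\chi(Y)$ for all $\chi\in\widehat P$.
\item[(II)] Let $b=\min_ia_{t_i}$. Then $Y$ can be chosen so that
$p^{b-1}\pi$ divides $\chi(Y)$ for all $\chi\in\widehat P$.
\end{itemize}
\end{lem}

\begin{proof}
(I) For $I\subseteq\{1,\dots,p-1\}$ put $g_I=\prod_{i\in I}g_{t_i}$ and
$T_I=\sum_{j=0}^{p^b-1}g_I^{\,j}$. The order of $g_I$ divides $p^b$. So
$\chi(T_I)$ equals $p^b$ if $\chi(g_I)=1$ and equals $0$ otherwise. In
particular
$$p^{-b}\chi_x(T_I)\equiv1-\Bigl(\sum_{i\in I}x_{t_i}\Bigr)^{p-1}
\pmod p .$$
Let $Y=\sum_I(-1)^{|I|}T_I$. We have $\sum_I(-1)^{|I|}=0$ and, since
$p-1$ is even,
$$\sum_I(-1)^{|I|}\Bigl(\sum_{i\in I}x_{t_i}\Bigr)^{p-1}
=(p-1)!\,x_{t_1}\cdots x_{t_{p-1}} .$$
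The assertion follows from Wilson's theorem.

(II) Let $g$ be one of the $g_{t_i}$ of order $p^b$, and put
$$Y=-\langle g^p\rangle\prod_{i=1}^{p-1}(g_{t_i}-1),$$
where $\langle g^p\rangle$ is the subgroup of order $p^{b-1}$. If
$\chi(g^p)\ne1$, then $\chi(Y)=0$. If $\chi(g^p)=1$, then
$\chi(\langle g^p\rangle)=p^{b-1}$ and $\pi$ divides $\chi(g)-1$. This
proves the divisibility. Finally,
$$p^{-b}\chi_x(Y)=-\frac{\pi^{p-1}}p\prod_{i=1}^{p-1}
\frac{\omega^{x_{t_i}}-1}{\omega-1}.$$
The $i$-th factor of the product is congruent to $x_{t_i}$ modulo $\pi$.
From $p=\prod_{j=1}^{p-1}(1-\omega^j)$ we see that $p/\pi^{p-1}$ is a
unit congruent to $(p-1)!\equiv-1$.
\end{proof}

For a vector $\n=(n_1,\dots,n_r)$ of non-negative integers and $X\in\J$,
define the moment
$$c_\n(X)=\sum_{x\in\F_p^r}\phi_X(x)\,x_1^{n_1}\cdots x_r^{n_r}\in\F_p,$$
where $0^0=1$. We also put
$$d_s(\n)=\sum_{t\,:\,a_t\geqslant s}n_t,\qquad
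w(\n)=\sum_{s\geqslant1}\left\lfloor\frac{d_s(\n)}{p-1}\right\rfloor .$$
Lemma~\ref{trace} has room for only one element of type (II). The
following lemma, on which the paper rests, shows that one is enough
provided that it joins the variables of largest weight to a variable of
smallest weight.

\begin{lem}\label{moment}
If $X\in\J$ and $w(\n)<h$, then $c_\n(X)=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{phi}, $c_\n(X)=c^{\,n_1+\cdots+n_r}c_\n(X)$ for all
$c\in\F_p^*$. So we may assume that $n_1+\cdots+n_r=j(p-1)$ for an
integer $j$. If $j=0$, apply Lemma~\ref{trace} to $Z=X/u$. Then
$u^2Z_1=uX_1$ is divisible by $p$, and so $c_\n(X)=0$.

Let $j\geqslant1$. Write
$$x_1^{n_1}\cdots x_r^{n_r}=x_{t(1)}x_{t(2)}\cdots x_{t(j(p-1))},\qquad
a_{t(1)}\geqslant a_{t(2)}\geqslant\cdots\geqslant a_{t(j(p-1))},$$
and put $b_i=a_{t(i(p-1))}$ for $1\leqslant i\leqslant j$. Exactly the
first $d_s(\n)$ factors have weight at least $s$. Hence $b_i\geqslant s$
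if and only if $i(p-1)\leqslant d_s(\n)$. Summing over $s$ gives
$$b_1+\cdots+b_j=w(\n).$$

We divide the factors into $j$ groups of size $p-1$. For
$1\leqslant i<j$, the $i$-th group consists of the factors in positions
$$i(p-1),\quad i(p-1)+1,\quad\dots,\quad(i+1)(p-1)-1 .$$
Its largest weight is $b_i$. Let $Y_i$ be the corresponding element of
type (I). The last group consists of the factors in positions
$1,\dots,p-2$ and $j(p-1)$. Its smallest weight is $b_j$. Let $Y_j$ be
the corresponding element of type (II). Put
$$Z=\frac Xu\cdot\frac{Y_1}{p^{b_1}}\cdots\frac{Y_j}{p^{b_j}} .$$
By Lemma~\ref{test}, $p\,\chi(Z)/\pi$ is an algebraic integer for every
$\chi$. Moreover $\chi_x(Z)$ lies in $\Z[\omega]$ and reduces to
$\phi_X(x)x_1^{n_1}\cdots x_r^{n_r}$ modulo $\pi$. On the other hand,
$u^2Z_1$ is an integer multiple of $p^{h-w(\n)}$, hence of $p$.
Lemma~\ref{trace} now gives $c_\n(X)=0$.
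\end{proof}

\section{Inner products of elements with divisible character sums}

In this section we identify the moments on which an inner product can
depend. Let $\B$ be the set of all $\n\in\{0,1,\dots,p-1\}^r$ such that
\begin{itemize}
\item[(1)] $\sum_{t\,:\,a_t=s}n_t\equiv0\pmod{p-1}$ for every $s$, and
\item[(2)] $a_1n_1+\cdots+a_rn_r=(p-1)h$.
\end{itemize}
We write $\n^*=(p-1-n_1,\dots,p-1-n_r)$.

\begin{lem}\label{form}
For all $X,Y\in\J$,
$$\langle X,Y\rangle\equiv(-1)^r\sum_{\n\in\B}c_\n(X)\,c_{\n^*}(Y)\pmod p .$$
Consequently the Gram matrix of any finite family of elements of $\J$
has rank at most $|\B|$ modulo $p$.
\end{lem}

\begin{proof}
Over $\F_p$ we have $(\xi-\eta)^{p-1}=\sum_{n=0}^{p-1}\xi^n\eta^{p-1-n}$.
So Lemma~\ref{phi} gives
$$\langle X,Y\rangle\equiv\sum_{x,y\in\F_p^r}\phi_X(x)\phi_Y(y)
\prod_{t=1}^r\Bigl(1-\sum_{n=0}^{p-1}x_t^{\,n}y_t^{\,p-1-n}\Bigr).$$
Expanding the product, we obtain a sum of terms
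$\pm c_\n(X)c_{\n'}(Y)$. In each term and for each $t$, either
$n_t=n'_t=0$ or $n_t+n'_t=p-1$. If such a term is non-zero, then
$w(\n)\geqslant h$ and $w(\n')\geqslant h$ by Lemma~\ref{moment}. Since
$\sum_sd_s(\n)=\sum_ta_tn_t$, it follows that
$$2h\leqslant w(\n)+w(\n')\leqslant
\sum_{t=1}^r\frac{a_t(n_t+n'_t)}{p-1}\leqslant\sum_{t=1}^ra_t=2h .$$
Equality must hold throughout. The last equality means that
$\n'=\n^*$, and such a term has sign $(-1)^r$. The middle one means that
every $d_s(\n)$ is divisible by $p-1$, which is condition (1). The first
then gives $w(\n)=h$, which is condition (2).

The formula expresses a Gram matrix modulo $p$ as the product of a
matrix with $|\B|$ columns and a matrix with $|\B|$ rows, and this
bounds its rank.
\end{proof}

It remains to translate the size of $\B$ into a statement about $P$.

\begin{lem}\label{count}
\begin{itemize}
\item[(a)] If $\B\ne\emptyset$, then $P$ is a direct product of two
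subgroups of order $u$.
\item[(b)] If $|\B|\geqslant3$, then either $P\cong(\Z/u\Z)^2$, or
$P=U_1\times U_2\times V_1\times V_2$ with $|U_1|=|U_2|>1$ and
$|V_1|=|V_2|>1$.
\end{itemize}
\end{lem}

\begin{proof}
For $I\subseteq\{1,\dots,r\}$ let $P_I=\prod_{t\in I}\langle g_t\rangle$,
and call $I$ \emph{balanced} if $|P_I|=u$. The complement $I^c$ of a
balanced set is balanced. Let $r_s$ be the number of $t$ with $a_t=s$.
For $\n\in\B$ put
$$k_s=\frac1{p-1}\sum_{t\,:\,a_t=s}n_t .$$
These are integers with $0\leqslant k_s\leqslant r_s$ and
$\sum_ssk_s=h$. Hence any set that contains, for each $s$, exactly $k_s$
of the indices with $a_t=s$ is balanced. This proves (a).

For (b), suppose first that there are balanced sets $I$ and $I'$ with
$I'\ne I$ and $I'\ne I^c$. Put
$$U_1=P_{I\cap I'},\quad U_2=P_{(I\cup I')^c},\quad
V_1=P_{I\setminus I'},\quad V_2=P_{I'\setminus I}.$$
Each product $U_iV_j$ has order $u$. So $|U_1|=|U_2|$ and $|V_1|=|V_2|$.
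If the $U_i$ were trivial then $I'=I^c$, and if the $V_j$ were trivial
then $I'=I$. Thus the second alternative holds.

Suppose now that there are only two balanced sets. An element of $\B$
with all entries in $\{0,p-1\}$ is determined by its support, which is
balanced. As $|\B|\geqslant3$, some $\n\in\B$ has an entry strictly
between $0$ and $p-1$. For this $\n$ we have $0<k_s<r_s$ for some $s$.
So there are a balanced set $I$ and indices $t\in I$, $t'\notin I$ with
$a_t=a_{t'}$. Replacing $t$ by $t'$ in $I$ gives another balanced set,
which must be $I^c$. Therefore $I=\{t\}$ and $I^c=\{t'\}$, and
$P\cong(\Z/u\Z)^2$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{split}}

\begin{proof}[Proof of Theorem~\ref{split}]
Since $4|P|=4N^2$, the order of $P$ is a square, and the notation of
Section~2 applies. Lemma~\ref{gram} gives elements of $\J$ whose Gram
matrix has rank $3$ modulo $p$. By Lemma~\ref{form}, $|\B|\geqslant3$.
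The theorem follows from Lemma~\ref{count}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $K\times A\times A$ contains a Hadamard difference set for
every abelian $3$-group $A$ and either choice of $K$, by \cite{ADJS};
see also \cite[Chapter~VI]{BJL}. Conversely, suppose that $K\times P$
contains one, and apply Theorem~\ref{split}. In the first alternative
there is nothing to prove. In the second, the four non-trivial factors
are cyclic because $P$ has rank at most $4$. Hence $U_1\cong U_2$ and
$V_1\cong V_2$, and we may take $A=U_1\times V_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Existence again follows from \cite{ADJS}. Suppose that $K\times P$
contains a Hadamard difference set.

(a) Theorem~\ref{split} gives $P\cong(\Z/p^a\Z)^2$. Davis and Jedwab
\cite{DJn} proved that, when $p$ is self-conjugate modulo $\exp K$, a
Hadamard difference set in $K\times(\Z/p^a\Z)^2$ yields one in
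$K\times(\Z/p\Z)^2$. McFarland \cite{Mc} proved that an abelian group of
order $4p^2$, with $p$ an odd prime, contains one only if $p=3$.

(b) In both alternatives of Theorem~\ref{split}, $P$ is a direct product
of two subgroups of equal order. Both are direct products of copies of
$\Z/3^a\Z$, so they have equal rank.
\end{proof}

\section{Proof of Theorems~\ref{odd} and~\ref{mcf}}

By Lemmas~\ref{form} and~\ref{count}(a), it suffices in each case to
find $X,Y\in\J$ with $\langle X,Y\rangle\not\equiv0\pmod p$. In
Theorem~\ref{odd} the character sums need not be $N$ times roots of
unity, so Lemma~\ref{bset} is not available. We replace it by a lemma
that links a congruence modulo $4$ with a sign modulo $\pi$.

\begin{lem}\label{sign}
Let $p\equiv3\pmod4$, and let $m$ be a positive integer prime to $2p$
such that no prime divisor $\ell\equiv3\pmod4$ of $m$ is a square modulo
$p$. Suppose that $z\in\Z[\omega]$ satisfies $z\overline z=m^8$ and is
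congruent to a square modulo $4$. Then $z\equiv m^4\pmod\pi$.
\end{lem}

\begin{proof}
Since $z^2\equiv z\overline z\pmod\pi$, we have $z\equiv\pm m^4$. Assume
that the sign is negative. The field $\Q(\omega)$ has odd degree
$d=(p-1)/2$ over $F=\Q(\sqrt{-p})$. Let $\mathcal O$ be the ring of
integers of $F$, let $W\in\mathcal O$ be the relative norm of $z$, and
put $R=m^{4d}$. Then
$$W\overline W=R^2,\qquad W\equiv-R\pmod{\sqrt{-p}},$$
and $W$ is the square of a unit of $\mathcal O/4\mathcal O$.

The rational integer $c=2R-W-\overline W$ is non-negative and congruent
to $4R$ modulo $p$. So it is positive and prime to $p$. We have
$(W-R)^2=-cW$. Hence $-c_0W$ is a square in $\mathcal O$, where $c_0$ is
the square-free part of $c$.

Let $\ell$ be a prime divisor of $c_0$. It is unramified in $F$, so the
prime ideals above $\ell$ divide $W$ to odd powers. In particular $\ell$
divides $m$. If $\ell$ were inert, it would divide $W$ and the square
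$R$ to the same power, which is even. So $\ell$ splits in $F$, that is,
$\ell$ is a square modulo $p$. By hypothesis $\ell\equiv1\pmod4$.

Thus $c_0\equiv1\pmod4$, and therefore $-1\equiv\delta^2\pmod4$ for some
$\delta\in\mathcal O$. Then $(\delta-1)^2\equiv0\pmod2$. As $2$ is
unramified in $F$, we get $\delta\equiv1\pmod2$ and
$\delta^2\equiv1\pmod4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Write $G=K\times P\times M$, where $K\cong(\Z/2\Z)^2$ and $P$ is the
Sylow $p$-subgroup. Put $|M|=m^2$, so that $N=um$. Let
$\sum_{l\in K}lE_l$, with $E_l\in\Z[P]$, be the image of the difference
set in $\Z[K\times P]$. Let $\alpha_1,\dots,\alpha_4$ be the characters
of $K$, with $\alpha_1$ principal, and put
$$X_i=\sum_{l\in K}\alpha_i(l)E_l\qquad(1\leqslant i\leqslant4).$$
Then $|X_1|=2N^2-N$, and every other character sum $\chi(X_i)$ has
absolute value $N$. By Turyn's lemma, $X_i\in\J$. The function
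$\phi_i=\phi_{X_i}$ takes only the values $\pm m$ in $\F_p$. Note that
the $X_i$ are congruent to one another modulo $2$, and that their sum is
four times an element of $\Z[P]$.

\medskip\noindent{\bf Claim 1:}
$\phi_1(0)\phi_2(0)\phi_3(0)\phi_4(0)=-m^4$.

\medskip\noindent
We have $\phi_1(0)=-m$. For $i\geqslant2$ write $|X_i|=\epsilon_iN$ with
$\epsilon_i=\pm1$. Since $\sum_i|X_i|$ is divisible by $4$ and $N$ is
odd, $\epsilon_2+\epsilon_3+\epsilon_4\equiv3\pmod4$. Hence
$\epsilon_2\epsilon_3\epsilon_4=1$, and the claim follows.

\medskip\noindent{\bf Claim 2:}
$\phi_1(x)\phi_2(x)\phi_3(x)\phi_4(x)=m^4$ for $x\ne0$.

\medskip\noindent
Write $\chi_x(X_i)=y+2y_i$ with $y,y_i\in\Z[\omega]$. The sum of these
four numbers is divisible by $4$, so $\sum_iy_i$ is divisible by $2$.
Therefore
$$\prod_i\chi_x(X_i)\equiv y^4+2y^3\sum_iy_i\equiv y^4\pmod4 .$$
As $u^4\equiv1\pmod4$, the number $z=\prod_i(\chi_x(X_i)/u)$ is a square
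modulo $4$. Also $z\overline z=m^8$. The claim is now
Lemma~\ref{sign}.

\medskip
By the two claims, $\phi_1\phi_2-\phi_3\phi_4$ vanishes at every
$x\ne0$ and takes the value $\pm2m^2$ at $0$. Lemma~\ref{phi} gives
$$\langle X_1,X_2\rangle-\langle X_3,X_4\rangle\equiv\pm2m^2\not\equiv0
\pmod p .$$
So one of these two inner products is non-zero modulo $p$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mcf}]
Let $P$ be the Sylow $p$-subgroup of $G$, so that $u=q$. Let $\ell$ be a
prime divisor of $q+2$ modulo which $p$ has even order. Then $p$ is
self-conjugate modulo $\ell$. The group $G$ has a quotient $L\times P$
with $|L|=\ell$, and Lemma~\ref{bset} applies to the image
$\sum_llE_l$ of the difference set.

Put $e_l=|E_l|/q$. For a non-principal character $\eta$ of $L$, the
cyclotomic integer $\sum_le_l\eta(l)$ has absolute value $1$. By
Kronecker's theorem it equals $\pm\eta(l_0)$ for some $l_0\in L$. Hence
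$\sum_le_ll=cL\pm l_0$ for an integer $c$. Summing coefficients gives
$c\ell\pm1=q+1$. Since $\ell$ does not divide $q$, the sign is negative
and $c=(q+2)/\ell$, which is prime to $p$. As $\ell\geqslant3$, there
are distinct $l,l'\in L\setminus\{l_0\}$, and
$\langle E_l,E_{l'}\rangle=c^2\not\equiv0\pmod p$, as required.

Finally, let $q\equiv\pm3\pmod8$. Then $q+2\equiv5$ or $7\pmod8$, so the
Jacobi symbol $\bigl(\frac{-2}{q+2}\bigr)$ equals $-1$. Thus $-2$ is a
non-square modulo some prime divisor $\ell$ of $q+2$. Since
$q\equiv-2\pmod\ell$, the prime $p$ is also a non-square modulo $\ell$,
and so it has even order.
\end{proof}

We have not decided whether the condition $P\cong A\times A$ in
Theorem~\ref{main} is necessary in rank $5$ and above. The smallest
$3$-group left undecided is $\Z/9\Z\times(\Z/3\Z)^4$. For this group
$|\B|=20$, so the rank bound of Lemma~\ref{form} does not exclude it.

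\end{document}
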